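\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\calb}{{\mathcal B}}
\newcommand{\cale}{{\mathcal E}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\cals}{{\mathcal S}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\OO}{{\mathbb O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\nr}{{\mathrm{nr}}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\RR Hom}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{question}[defn]{Question}
\newtheorem{remark}[defn]{Remark}
\newtheorem{sit}[defn]{}
\theoremstyle{plain}
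\newtheorem{proposition}[defn]{Proposition}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\begin{document}
\title[Irrational Fano Varieties and Exceptional Collections]
{Stably Irrational Fano Varieties with Full Exceptional Collection over Non-Closed Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct over $\QQ$ a smooth Fano variety that has rational points, a full exceptional
collection and a tilting bundle, but is not stably rational, not even over $\RR$. All members of
the collection are defined over the ground field and have that field as their endomorphism ring.
The construction works in every dimension from $16$ on and over every field $k$ of characteristic
different from two with $H^{5}(k,\ZZ/2)\neq 0$. This includes all formally real fields and the
rational function fields in five or more variables over $\CC$.

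Over these fields, Orlov's rationality conjecture thus fails for Fano varieties with a rational
point. Our varieties become rational over a quadratic extension, and the Fano case over $\CC$,
conjectured by Lin, Zhang and Zhang, remains open.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section*{Introduction}
A conjecture attributed to Orlov predicts that a smooth projective variety with a full exceptional
collection is rational; see \cite{BDLM} for its study over arbitrary fields. Lin, Zhang and Zhang
\cite{LZZ} have recently disproved it by means of a complex weak Fano fourfold, and they propose to
retain it for complex Fano varieties \cite[Conj.~1.9]{LZZ}.

This note answers the corresponding question over a general field: {\em is a smooth Fano variety
over $k$ that has a $k$--point and a full exceptional collection necessarily rational over $k$?}
Exceptional objects are meant in the strict sense, so that their endomorphism ring is $k$ itself.
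The answer is negative.

Let $k$ be a field of characteristic different from two with $H^{5}(k,\ZZ/2)\neq 0$, for instance
$\QQ$, $\RR$ or $\CC(s_{1},\dots,s_{5})$. The variety $X$ that we construct is the fibre product
over $\PP^{2}$ of two quadric bundles
\[
N(x_{1})=f_{1}z_{1}^{2}\quad\text{and}\quad N(x_{2})=f_{2}z_{2}^{2},
\]
where $N$ is the norm form of an octonion algebra and $f_{1},f_{2}$ define suitable conics through
four rational points. By Theorem \ref{fano}, it is a smooth Fano variety of dimension $16$ with
$X(k)\neq\emptyset$ that carries a full exceptional collection of length $228$ as well as a tilting
bundle. By Theorem \ref{irrational}, it has a nonconstant unramified cohomology class and so is not
stably rational.

Section 1 fixes terminology and states the results that we quote. In Section 2 we show that
exceptional collections and tilting bundles lift to quadric bundles of the above shape. The variety
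$X$ is introduced in Section 3 and its unramified class in Section 4. Section 5 writes down the
equations over $\QQ$ and gives a second, elementary proof of irrationality in that case: the real
locus is disconnected.

Products give examples in all larger dimensions; see Corollary \ref{alldim}. Moreover, the Chow
group of zero-cycles of degree zero on $X$ does not vanish, although all rational points have the
same class in the Grothendieck group; see Corollary \ref{chow}.

The closest earlier examples each lack one of the hypotheses in the question. The fourfolds in
\cite{LZZ} are not Fano. An anisotropic quadric, as used by Bernardara and Tabuada
\cite[Prop.~1.7]{BT} to separate Chow motives from noncommutative motives, is Fano, but is
irrational for the simple reason that it has no rational point. Ballard, Duncan, Lamarche and
McFaddin \cite{BDLM} prove Orlov's conjecture for twisted forms of toric varieties with a rational
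point, and their counterexamples concern the weaker notion of an \'etale exceptional collection.

The ingredients of our proof are known. Derived categories of quadric bundles were described by
Kuznetsov \cite{Kuz}, and over arbitrary fields in \cite{ABB}. The construction of tilting bundles
through universal extensions goes back to Hille and Perling \cite{HP}; see \cite{Bak} for the case
of blowups. Unramified classes attached to Pfister neighbours were first used by
Colliot-Th\'el\`ene and Ojanguren \cite{CTO}, and ours is an analogue in degree five of the familiar
quaternion classes on quartic del Pezzo surfaces such as the one in \cite{BSD}.

We stress that we do not decide the conjecture of \cite{LZZ} over $\CC$. Our obstruction vanishes
over an algebraically closed field. What the example shows is that a proof of that conjecture has
to use some property of the ground field that $\CC(s_{1},\dots,s_{5})$ does not share.

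\section{Exceptional Collections and Unramified Classes}
Throughout, $k$ is a field of characteristic different from two. For a smooth projective
$k$--scheme $S$, we write $D(S)$ for the bounded derived category of coherent sheaves. If $\calb$ is
a coherent $\calo_{S}$--algebra, $D(S,\calb)$ denotes that of coherent right $\calb$--modules. In a
semiorthogonal decomposition there are no nonzero morphisms from right to left.

\subsection*{Exceptional Collections and Tilting Bundles}
\begin{defn}
Objects $E_{1},\dots,E_{n}$ of $D(S)$ form an {\em exceptional collection\/} if
$\RHom(E_{i},E_{i})\cong k$ for all $i$ and $\RHom(E_{j},E_{i})=0$ for $j>i$. The collection is
{\em full\/} if it generates $D(S)$ as a thick subcategory. A vector bundle $T$ is {\em tilting\/}
if it generates $D(S)$ in the same sense and $\Ext^{j}(T,T)=0$ for $j>0$.
\end{defn}

Projective spaces have both, by Beilinson's theorem, and so does a finite set of rational points.

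\subsection*{Quadric Bundles}
\begin{sit}
\label{spinor}
Let $\cale$ be a vector bundle of rank $n\geqslant 3$ on $S$ and $q\colon\cale\to\calo_{S}$ a
quadratic form that is nonzero on each fibre. In the bundle $\PP(\cale)$ of lines in $\cale$, it
defines a flat family of quadrics $p\colon Q\to S$. Let $\calb_{0}$ and $\calb_{1}$ be the even and
the odd part of the Clifford algebra of $q$. Right multiplication with the tautological line
$\calo(-1)\subset\cale$ yields an exact sequence of left $\calb_{0}$--modules on $\PP(\cale)$,
\begin{equation}
\label{res}
0\to\calb_{0}\otimes\calo(-1)\to\calb_{1}\otimes\calo\to\cals\to 0.
\end{equation}
Multiplying twice gives $q$, whence $\cals$ is a sheaf on $Q$.
\end{sit}

The following is \cite[Thm.~4.2]{Kuz}; for arbitrary fields see \cite[Thm.~2.2.1]{ABB}. We have
normalized the kernel of the functor by a power of $\calo(1)$.

\begin{theorem}
\label{kuznetsov}
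The functor $\Phi\colon D(S,\calb_{0})\to D(Q)$, $\Phi(M)=p^{*}M\otimes^{\LL}_{\calb_{0}}\cals$,
and the functor $p^{*}\colon D(S)\to D(Q)$ are fully faithful, and
\[
D(Q)=\big\langle\,\Phi D(S,\calb_{0}),\ p^{*}D(S)\otimes\calo(1),\ \dots,\
p^{*}D(S)\otimes\calo(n-2)\,\big\rangle
\]
is a semiorthogonal decomposition.
\end{theorem}

\subsection*{Symbols and Unramified Cohomology}
\begin{sit}
\label{pfister}
For a field $F\supseteq k$, set $H^{n}(F)=H^{n}(F,\ZZ/2)$. An element $g\in F^{*}$ has a class
$(g)$ in $H^{1}(F)=F^{*}/F^{*2}$, and $(g_{1},\dots,g_{n})$ denotes the cup product of such classes.
This symbol vanishes if the Pfister form
$\pf{g_{1},\dots,g_{n}}=\bigotimes_{i}\langle 1,-g_{i}\rangle$ is isotropic; see \cite{EL}. In
particular,
\[
(g_{1},\dots,g_{n})\cup(g)=0\quad\text{if $g\in F^{*}$ is a value of $\pf{g_{1},\dots,g_{n}}$.}
\]
\end{sit}

\begin{sit}
\label{unramified}
Let $X$ be a smooth, projective, geometrically integral variety over $k$. The group
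$H^{n}_{\nr}(X)\subseteq H^{n}(k(X))$ consists of the classes whose residue along every prime
divisor of $X$ is zero. A symbol has residue zero along a prime divisor if all its entries are units
at the generic point of that divisor. We need two facts; see \cite[\S\S 3.8 and 4.1]{CT}.
\begin{enumerate}[\quad\rm(1)]
\item For each point $P$ of $X$, the map $H^{n}_{\text{\'et}}(\calo_{X,P},\ZZ/2)\to H^{n}(k(X))$ is
injective, and its image contains $H^{n}_{\nr}(X)$. Hence an unramified class $\beta$ has a
well-defined value $\beta(P)\in H^{n}(k)$ at each $P\in X(k)$.
\item If $X$ is stably rational over $k$, then every unramified class comes from $H^{n}(k)$.
\end{enumerate}
Thus, $X$ is not stably rational if some unramified class takes different values at two rational
points.
\end{sit}

\section{Octonionic Quadric Bundles}
\subsection*{The Construction}
\begin{sit}
\label{setup}
Fix $a,b,c\in k^{*}$, and let $\OO$ be the octonion algebra over $k$ with norm form
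$N=\pf{a,b,c}$. Let $S$ be a smooth projective $k$--scheme, $L$ a line bundle on $S$, and $f$ a
section of $L^{2}$ whose zero scheme is a smooth divisor $C$. On the bundle
$\cale=(\OO\otimes_{k}\calo_{S})\oplus L^{-1}$ of rank $9$ we have the quadratic form
\[
q(x,z)=N(x)-fz^{2}.
\]
We denote the resulting family of quadrics by $p\colon Q=Q(S,f)\to S$.
\end{sit}

\begin{lemma}
\label{smooth}
The scheme $Q$ is smooth over $k$, the fibres of $p$ are geometrically integral of dimension $7$,
and $\omega_{Q/S}^{-1}\cong\calo(7)\otimes p^{*}L^{-1}$.
\end{lemma}

\begin{proof}
The form $N$ is nondegenerate, so that at a geometric point of $Q$ with $x\neq 0$ some partial
derivative of $q$ with respect to $x$ is nonzero. At a point with $x=0$ we have $z\neq 0$ and $f=0$,
whence $dq=-z^{2}df\neq 0$. The fibres are quadrics of rank at least $8$ in $\PP^{8}$. Finally,
$\omega_{\PP(\cale)/S}^{-1}\cong\calo(9)\otimes\det\cale\cong\calo(9)\otimes L^{-1}$, and $Q$ is the
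zero scheme of a section of $\calo(2)$.
\end{proof}

\subsection*{The Even Clifford Algebra}
The reason to work with octonions is that the algebra $\calb_{0}$ does not depend on $a,b,c$. Let
\[
\Lambda=\begin{pmatrix}\calo_{S}&L^{-1}\\ L^{-1}&\calo_{S}\end{pmatrix},
\]
where off-diagonal entries are multiplied through $f\colon L^{-2}\to\calo_{S}$.

\begin{lemma}
\label{morita}
There is an isomorphism of $\calo_{S}$--algebras $\calb_{0}\cong M_{8}(k)\otimes_{k}\Lambda$.
\end{lemma}

\begin{proof}
Write $\ell_{x}$ for left multiplication with $x\in\OO$. As
$\ell_{x}\ell_{\bar x}=\ell_{\bar x}\ell_{x}=N(x)$, the assignment
\[
x\longmapsto\begin{pmatrix}0&\ell_{x}\\ \ell_{\bar x}&0\end{pmatrix}
\]
extends to a homomorphism from the Clifford algebra $\Cl(N)$ to $\End_{k}(\OO\oplus\OO)$. The source
is simple and both algebras have dimension $256$, so this is an isomorphism. It identifies the even
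part $\Cl_{0}(N)$ with the diagonal blocks and the odd part $\Cl_{1}(N)$ with the off-diagonal ones.
Now
\[
\calb_{0}=\big(\Cl_{0}(N)\otimes\calo_{S}\big)\oplus\big(\Cl_{1}(N)\otimes L^{-1}\big).
\]
A local generator $z$ of $L^{-1}$ commutes with $\Cl_{0}(N)$, anticommutes with $\Cl_{1}(N)$, and
has square $-f(z\otimes z)$. Therefore $(vz)(wz)=f(z\otimes z)\,vw$ for $v,w\in\Cl_{1}(N)$, which is
the multiplication rule in $M_{8}(k)\otimes\Lambda$.
\end{proof}

\begin{sit}
A right $\Lambda$--module $M$ is a pair $(M_{1},M_{2})$ of $\calo_{S}$--modules with maps
$M_{1}\otimes L^{-1}\to M_{2}$ and $M_{2}\otimes L^{-1}\to M_{1}$ whose two compositions are given
by $f$. For sheaves $F$ on $S$ and $G$ on $C$ we have the modules
\[
P_{1}(F)=(F,\,F\otimes L^{-1}),\qquad P_{2}(F)=(F\otimes L^{-1},\,F),\qquad \sigma(G)=(0,\,G).
\]
The functors $P_{1},P_{2},\sigma$ are exact, $\Lambda=P_{1}(\calo_{S})\oplus P_{2}(\calo_{S})$, and
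\begin{equation}
\label{adj}
\RHom_{\Lambda}(P_{i}(F),M)\cong\RHom_{S}(F,M_{i}).
\end{equation}
The functor $\sigma$ is restriction of scalars along the homomorphism $\Lambda\to\calo_{C}$ that
reduces the lower right entry modulo $f$. For locally free $F$ there is an exact sequence
\begin{equation}
\label{ses}
0\to P_{1}(F)\xrightarrow{(1,f)}P_{2}(F\otimes L)\to\sigma\big((F\otimes L)|_{C}\big)\to 0.
\end{equation}
\end{sit}

The first part of the next lemma is the well-known decomposition for the square root stack of $S$
along $C$; see \cite{IU}. We include the short proof to cover arbitrary fields.

\begin{lemma}
\label{root}
The following hold.
\begin{enumerate}[\quad\rm(1)]
\item The functors $\sigma$ and $P_{1}$ are fully faithful on derived categories, and
$D(S,\Lambda)=\langle\,\sigma D(C),\,P_{1}D(S)\,\rangle$.
\item For vector bundles $F$ on $S$ and $G$ on $C$,
\[
\Ext^{j}_{\Lambda}(\sigma(G),P_{1}(F))\cong\Ext^{j-1}_{C}\big(G,(F\otimes L)|_{C}\big).
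\]
For $j=1$, a map $\psi$ on the right corresponds, up to sign, to the pullback of {\em(\ref{ses})\/}
along $\sigma(\psi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{adj}), the functor $P_{1}$ is fully faithful and there are no morphisms from $P_{1}D(S)$ to
$\sigma D(C)$. The left adjoint $\sigma^{*}=(\ )\otimes^{\LL}_{\Lambda}\calo_{C}$ satisfies
$\sigma^{*}P_{1}(F)=0$ and $\sigma^{*}P_{2}(F)=F|_{C}$ for vector bundles $F$. In view of
(\ref{ses}), the counit $\sigma^{*}\sigma(G)\to G$ is then an isomorphism whenever $G$ is the
restriction of a vector bundle on $S$. Such restrictions generate $D(C)$, as they include all powers
of an ample line bundle, and so $\sigma$ is fully faithful. For a coherent module $M$, the kernel
and the cokernel of $P_{1}(M_{1})\to M$ have first component zero and hence are of the form
$\sigma(G)$. This proves (1).

By (\ref{ses}) with $F=L^{-1}$, the right adjoint
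$\sigma^{!}M=\RR\mathcal{H}om_{\Lambda}(\sigma(\calo_{C}),M)$ is represented on $S$ by the complex
$M_{2}\to M_{1}\otimes L$ in degrees $0$ and $1$. It therefore vanishes on the middle term of
(\ref{ses}). As $\sigma^{!}\sigma$ is the identity by (1), the connecting map of (\ref{ses}) induces
an isomorphism $(F\otimes L)|_{C}\to\sigma^{!}P_{1}(F)[1]$, and (2) follows by adjunction.
\end{proof}

\subsection*{Lifting Exceptional Collections and Tilting Bundles}
\begin{proposition}
\label{lift}
Let $Q=Q(S,f)$ be as in {\em\ref{setup}}.
\begin{enumerate}[\quad\rm(1)]
\item If $S$ and $C$ have full exceptional collections of lengths $r$ and $s$, respectively, then
$Q$ has one of length $8r+s$.
\item If $S$ and $C$ have tilting bundles, then so has $Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
We identify $\calb_{0}$--modules with $\Lambda$--modules through Lemma \ref{morita}. By Theorem
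\ref{kuznetsov} and Lemma \ref{root}(1), the category $D(Q)$ has a semiorthogonal decomposition into
one copy of $D(C)$ and eight copies of $D(S)$, all embedded $k$--linearly. This gives (1).

For (2), let $F$ and $G$ be tilting bundles on $S$ and $C$. After twisting $G$ by a negative power
of an ample line bundle, we may assume that $G^{\vee}\otimes(F\otimes L)|_{C}$ is globally generated
and has no higher cohomology. A basis $\psi_{1},\dots,\psi_{m}$ of its space of sections defines a
map $\psi\colon G\to(F^{\oplus m}\otimes L)|_{C}$, and by global generation $\psi$ embeds $G$ as a
subbundle. Pulling back (\ref{ses}) for $F^{\oplus m}$ along $\sigma(\psi)$ gives an extension
\begin{equation}
\label{univ}
0\to P_{1}(F^{\oplus m})\to U\to\sigma(G)\to 0.
\end{equation}
Locally on $S$, there is a decomposition $F^{\oplus m}=F'\oplus F''$ such that the image of $\psi$
is $(F'\otimes L)|_{C}$, and then $U\cong P_{2}(F'\otimes L)\oplus P_{1}(F'')$. Thus, $U$ is a
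locally projective $\Lambda$--module.

We claim that $V=P_{1}(F)\oplus U$ has no self-extensions in any degree $j>0$. By (\ref{adj}), the
group $\Ext^{j}_{\Lambda}(P_{1}(F),V)$ is a sum of copies of $\Ext^{j}_{S}(F,F)=0$. Next, apply
$\Hom_{\Lambda}(\ ,P_{1}(F))$ to (\ref{univ}). By Lemma \ref{root}(2), the group
$\Ext^{j}_{\Lambda}(\sigma(G),P_{1}(F))$ vanishes for $j\geqslant 2$, while for $j=1$ it is spanned
by the images of the $m$ projections $F^{\oplus m}\to F$ under the connecting map. Hence
$\Ext^{j}_{\Lambda}(U,P_{1}(F))=0$. Further,
$\Ext^{j}_{\Lambda}(U,\sigma(G))\cong\Ext^{j}_{C}(G,G)=0$ by Lemma \ref{root}(1), and so
(\ref{univ}) yields $\Ext^{j}_{\Lambda}(U,U)=0$. This proves the claim. The same sequence shows
that $V$ generates $D(S,\Lambda)$.

We now pass to $Q$. By (\ref{res}), the sheaf $\cals$ is maximal Cohen--Macaulay on the smooth
scheme $Q$, thus locally free. Dualizing (\ref{res}) on $\PP(\cale)$ gives exact sequences
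\[
0\to\calb_{1}^{\vee}\otimes\calo(i-2)\to\calb_{0}^{\vee}\otimes\calo(i-1)\to\cals^{\vee}(i)\to 0,
\]
so that $R^{j}p_{*}\cals^{\vee}(i)=0$ for $j>0$ and $i\geqslant 1$. Locally over $S$, the object
$W=\Phi(V)$ is a direct summand of a finite sum of copies of $\cals$. It is therefore a vector
bundle, and $R^{j}p_{*}W^{\vee}(i)=0$ for $j>0$ and $i\geqslant 1$. Likewise
$R^{j}p_{*}\calo(i)=0$ for $j>0$ and $i\geqslant 0$. With $A$ an ample line bundle on $S$, put
\[
T=W\oplus\bigoplus_{i=1}^{7}p^{*}(F\otimes A^{in})\otimes\calo(i).
\]
By Theorem \ref{kuznetsov}, the bundle $T$ generates $D(Q)$, each of the eight displayed summands
has no higher self-extensions, and there are no extensions from a later summand to an earlier one.
The extension groups in the other direction are
\begin{gather*}
H^{j}\big(S,\,p_{*}W^{\vee}(i)\otimes F\otimes A^{in}\big),\quad 1\leqslant i\leqslant 7,\\
H^{j}\big(S,\,p_{*}\calo(i)\otimes F^{\vee}\otimes F\otimes A^{in}\big),\quad
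1\leqslant i\leqslant 6.
\end{gather*}
For $n\gg 0$ they vanish in all degrees $j>0$ by Serre's theorem, and then $T$ is tilting.
\end{proof}

\section{A Fano Variety Attached to Two Conics}
\subsection*{Choice of the Conics}
\begin{sit}
\label{data}
Assume from now on that $H^{5}(k)\neq 0$. This group is generated by symbols according to Voevodsky
\cite{Voe}, and so we may choose $a,b,c,\lambda,d\in k^{*}$ with
\[
(a,b,c,\lambda,d)\neq 0.
\]
If $k$ is formally real, one can take all five elements equal to $-1$, and if
$k=k_{0}(s_{1},\dots,s_{5})$, one can take the five variables. Note that $d$ is not a square and
that $k$ is infinite. We also choose $u\in k^{*}$ with $u^{2}\neq 1$.

We realize $\PP^{2}$ as the plane $t_{1}+t_{2}+t_{3}+t_{4}=0$ in $\PP^{3}$ and set
\[
f_{1}=\frac{d\,t_{1}t_{2}-t_{3}t_{4}}{\lambda(u^{2}-1)},\qquad
f_{2}=\frac{u^{2}d\,t_{1}t_{2}-t_{3}t_{4}}{u^{2}-1}.
\]
These forms are chosen so that
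\begin{equation}
\label{pencil}
f_{2}-\lambda f_{1}=d\,t_{1}t_{2}\quad\text{and}\quad f_{2}-\lambda u^{2}f_{1}=t_{3}t_{4}.
\end{equation}
\end{sit}

\begin{lemma}
\label{conics}
The conics $C_{i}=\{f_{i}=0\}$ are isomorphic to $\PP^{1}$ and meet transversally in four rational
points.
\end{lemma}

\begin{proof}
The two conics span the pencil $t_{1}t_{2}=\mu\,t_{3}t_{4}$. Its base locus consists of the four
distinct rational points $t_{i}=t_{j}=0$, with $i\in\{1,2\}$ and $j\in\{3,4\}$, whence the
intersection is transversal. No three of these points are collinear, so the pencil has exactly three
singular members. As $t_{1}t_{2}-t_{3}t_{4}=(t_{1}+t_{3})(t_{2}+t_{3})$ on $\PP^{2}$, they are those
with $\mu=0,1,\infty$. Our conics belong to $\mu=1/d$ and $\mu=1/(u^{2}d)$, and neither value equals
$1$ because $d$ is not a square. Thus they are smooth, and they have rational points.
\end{proof}

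\subsection*{The Fibre Product}
\begin{defn}
\label{X}
With $N=\pf{a,b,c}$ and $L=\calo_{\PP^{2}}(1)$, let
\[
\pi\colon X=Q(\PP^{2},f_{1})\times_{\PP^{2}}Q(\PP^{2},f_{2})\longrightarrow\PP^{2}.
\]
We write $(x_{i}:z_{i})$ for the fibre coordinates on the two factors, so that $X$ is given by
$N(x_{i})=f_{i}z_{i}^{2}$ for $i=1,2$. Over each point of $C_{1}\cap C_{2}$ lies the rational point
of $X$ with $x_{1}=x_{2}=0$. We denote by $P$ the one over $(1:0:-1:0)$ and by $P'$ the one over
$(0:1:-1:0)$.
\end{defn}

\begin{theorem}
\label{fano}
The scheme $X$ is a smooth, projective, geometrically integral variety of dimension $16$ with
$X(k)\neq\emptyset$. Moreover,
\begin{enumerate}[\quad\rm(1)]
\item the anticanonical bundle of $X$ is very ample;
\item $X$ has a full exceptional collection of length $228$ and a tilting bundle;
\item $X$ becomes rational over $k(\sqrt a)$.
\end{enumerate}
\end{theorem}

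\begin{proof}
Set $Q_{1}=Q(\PP^{2},f_{1})$. The zero scheme of the pullback of $f_{2}$ to $Q_{1}$ is the divisor
$Z=Q(C_{2},f_{1}|_{C_{2}})$. Both $Q_{1}$ and $Z$ are smooth by Lemmas \ref{smooth} and
\ref{conics}. Hence $X=Q(Q_{1},f_{2})$ is again of the form \ref{setup}, and Lemma \ref{smooth}
shows that it is smooth and geometrically connected of dimension $2+7+7$.

The inclusion $\calo(-1)\subset\calo^{\oplus 3}$ on $\PP^{2}$ makes $\cale$ a subbundle of
$\calo^{\oplus 11}$. This yields a closed embedding $X\subset\PP^{10}\times\PP^{10}\times\PP^{2}$
under which the two relative bundles $\calo(1)$ are the restrictions of $\calo(1,0,0)$ and
$\calo(0,1,0)$. By Lemma \ref{smooth}, the bundle $\omega_{X}^{-1}$ is the restriction of
\[
\calo(7,0,-1)\otimes\calo(0,7,-1)\otimes\calo(0,0,3)=\calo(7,7,1),
\]
which proves (1).

For (2), we apply Proposition \ref{lift} three times. From the pair $(\PP^{2},C_{1})$ we obtain on
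$Q_{1}$ a tilting bundle and a full exceptional collection of length $8\cdot 3+2=26$. From the pair
$(C_{2},C_{1}\cap C_{2})$ we obtain the same on $Z$, with length $8\cdot 2+4=20$. The pair
$(Q_{1},Z)$ then gives both on $X$, with length $8\cdot 26+20=228$.

Over $k(\sqrt a)$ the form $N$ is isotropic. The generic fibre of $\pi$ is then a product of two
smooth quadrics with rational points, and (3) follows.
\end{proof}

\section{Failure of Stable Rationality}
\subsection*{An Unramified Class of Degree Five}
We keep the notation of Section 3 and set $\gamma=(a,b,c,\lambda)\in H^{4}(k)$.

\begin{lemma}
\label{four}
In $H^{5}(k(X))$ one has
\[
\gamma\cup(t_{1}/t_{3})=\gamma\cup(t_{1}/t_{4})
=\gamma\cup(d\,t_{2}/t_{3})=\gamma\cup(d\,t_{2}/t_{4}).
\]
\end{lemma}

\begin{proof}
The elements $y_{i}=x_{i}/(z_{i}t_{1})$ of $\OO\otimes_{k}k(X)$ have norm $f_{i}/t_{1}^{2}$. By
(\ref{pencil}),
\[
N(y_{2})-\lambda N(y_{1})=d\,t_{2}/t_{1}\quad\text{and}\quad
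N(y_{2})-\lambda N(uy_{1})=t_{3}t_{4}/t_{1}^{2}.
\]
Both right-hand sides are thus nonzero values over $k(X)$ of the form
$N\perp(-\lambda N)=\pf{a,b,c,\lambda}$. The second one differs from $t_{3}/t_{4}$ by a square. Now
\ref{pfister} gives $\gamma\cup(d\,t_{2}/t_{1})=0$ and $\gamma\cup(t_{3}/t_{4})=0$, and the claim
follows by additivity.
\end{proof}

\begin{theorem}
\label{irrational}
The class $\beta=\gamma\cup(t_{1}/t_{3})$ lies in $H^{5}_{\nr}(X)$, and
\[
\beta(P')-\beta(P)=(a,b,c,\lambda,d)\neq 0.
\]
In particular, $X$ is not stably rational over $k$.
\end{theorem}

\begin{proof}
Let $D\subset X$ be a prime divisor. All fibres of $\pi$ have dimension $14$, so $\pi(D)$ is not a
point. On the other hand, each of the conditions $t_{1}=t_{2}=0$ and $t_{3}=t_{4}=0$ defines a
single point of $\PP^{2}$. Hence at least one of $t_{1},t_{2}$ and at least one of $t_{3},t_{4}$ is
nonzero at the generic point of $D$. In one of the four symbols in Lemma \ref{four}, all entries are
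then units at that point, and the residue of $\beta$ along $D$ vanishes. Thus, $\beta$ is
unramified.

By \ref{unramified}(1), the value of $\beta$ at a rational point can be computed from any of the
four symbols whose entries are units at that point. The function $t_{1}/t_{3}$ takes the value $-1$
at $P$, and $d\,t_{2}/t_{3}$ takes the value $-d$ at $P'$. Therefore $\beta(P)=\gamma\cup(-1)$ and
$\beta(P')=\gamma\cup(-d)$. The difference is $\gamma\cup(d)$, which is nonzero by the choice in
\ref{data}. The last assertion follows from \ref{unramified}(2).
\end{proof}

\subsection*{Consequences}
Multiplying $X$ by a projective space preserves the Fano condition, the stable birational type, and
the existence of rational points, of full exceptional collections and of tilting bundles. Theorems
\ref{fano} and \ref{irrational} thus yield the following.

\begin{cor}
\label{alldim}
Let $k$ be a field of characteristic different from two with $H^{5}(k,\ZZ/2)\neq 0$. In every
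dimension $n\geqslant 16$ there is a smooth Fano variety over $k$ that has a rational point, a full
exceptional collection and a tilting bundle, but is not stably rational over $k$.\qed
\end{cor}

\begin{cor}
\label{chow}
The points $P$ and $P'$ have the same class in $K_{0}(X)$, but different classes in $\CH_{0}(X)$.
\end{cor}

\begin{proof}
A full exceptional collection is a basis of $K_{0}(X)$ in which the Euler form is unitriangular, so
that form is nondegenerate. As $\chi(E,\calo_{P})=\operatorname{rk}E=\chi(E,\calo_{P'})$ for every
object $E$, the first claim follows. Evaluation of an unramified class on zero-cycles factors
through rational equivalence; see \cite{Mer}. The second claim is therefore a consequence of Theorem
\ref{irrational}.
\end{proof}

\section{The Example over the Rational Numbers}
\begin{sit}
\label{overQ}
For $k=\QQ$, take $a=b=c=\lambda=d=-1$ and $u=2$. Then $N(x)=|x|^{2}$ is the sum of eight squares,
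and $X$ is defined over the plane $t_{1}+t_{2}+t_{3}+t_{4}=0$ by
\[
3\,|x_{1}|^{2}=(t_{1}t_{2}+t_{3}t_{4})\,z_{1}^{2},\qquad
3\,|x_{2}|^{2}=-(4t_{1}t_{2}+t_{3}t_{4})\,z_{2}^{2}.
\]
Over the real numbers, unramified classes are closely tied to the connected components of the real
locus; see \cite{CTP}. In the present case the components can be separated by hand.
\end{sit}

\begin{proposition}
For the variety in {\em\ref{overQ}}, the space $X(\RR)$ is disconnected.
\end{proposition}

\begin{proof}
At a real point we have $z_{i}\neq 0$, because $N$ is definite, and hence $f_{i}\geqslant 0$ for
$i=1,2$. By (\ref{pencil}),
\[
-t_{1}t_{2}=f_{1}+f_{2}\geqslant 0\quad\text{and}\quad t_{3}t_{4}=4f_{1}+f_{2}\geqslant 0,
\]
and if one of these two numbers is zero, then so is the other. If $t_{1}=t_{2}$, it follows that
$t_{1}=t_{2}=0$ and $t_{3}t_{4}=0$. Together with $\sum t_{i}=0$ this would force all $t_{i}$ to
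vanish. The case $t_{3}=-t_{4}$ is excluded in the same way. Thus,
$(t_{1}-t_{2})/(t_{3}+t_{4})$ is a continuous function without zeros on $X(\RR)$. It takes the value
$-1$ at $P$ and the value $1$ at $P'$.
\end{proof}

The number of real components of a smooth projective variety is a stable birational invariant. This
proves once more, without Galois cohomology, that $X$ is not stably rational over $\RR$, and so not
over $\QQ$ either. Passing to powers of $X$ gives our last result.

\begin{cor}
Smooth Fano varieties over $\QQ$ with a rational point, a full exceptional collection and a tilting
bundle can have arbitrarily many real components.\qed
\end{cor}

\begin{question}
Does Corollary \ref{alldim} have an analogue over fields of small cohomological dimension, such as
$\QQ(\sqrt{-1})$ or $\CC(s)$? Over these two fields every octonion algebra splits, so that the
varieties in Definition \ref{X} would be rational.
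\end{question}

\end{document}
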